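# Terminal irreducible symplectic varieties with $b_2=3$ and simply connected regular locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every even dimension $2n\ge4$ we construct a projective irreducible symplectic variety with $\mathbb Q$-factorial terminal singularities, simply connected regular locus and second Betti number $3$, the smallest possible value. This answers a question of Bertini, Grossi, Mauri and Mazzon. The number of homeomorphism types obtained tends to infinity with $n$. The varieties are $(\mathbb Z/5)^2$-covers of contractions of manifolds of $K3^{[n]}$-type.

## 1. Introduction

We work over $\mathbb C$. A projective variety with canonical singularities and a symplectic form $\omega$ on its regular locus is *irreducible symplectic* if the pull-back of $\omega$ generates the algebra of reflexive forms on every connected quasi-étale cover. Such a variety has $b_2\ge3$.

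In the classification of these varieties, the basic objects are the $\mathbb Q$-factorial terminal ones with simply connected regular locus [BGMM, §1.2]. In this setting Bertini, Grossi, Mauri and Mazzon ask whether $b_2=3$ occurs [BGMM, §1.4, Question (1)]. They point out that a nontrivial terminalization of a quotient always has $b_2\ge4$.

To our knowledge, the best previous results are the following.

* Fu and Menet [FM] obtained a terminal fourfold with $b_2=3$ as a quotient by $\mathbb Z/11$. Its regular locus is not simply connected.
* Garbagnati, Penegini and Perego [GPP] obtained fourfolds with $b_2=3$ and simply connected regular locus. They are not terminal.
* With both conditions imposed, the smallest known value was $b_2=4$, due to Menet [Me]. Further examples with $b_2=4$ were found in 2026 by Mazzon [Mz] and by Donten-Bury, Kapustka, Piroddi and Wawak [DKPW].

**Theorem 1.** *For every $n\ge2$ there is a projective irreducible symplectic variety $Z$ of dimension $2n$ with $\mathbb Q$-factorial terminal singularities such that*
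$$\pi_1(Z_{\rm reg})=1,\qquad b_2(Z)=3 .$$
*The number of homeomorphism types of such varieties of dimension $2n$ tends to infinity with $n$.*

Here $\pi_1$ is the topological fundamental group. We do not claim that $Z$ is smooth or has quotient singularities.

Theorem 1 follows from a general covering theorem. Root lattices are negative definite, a *root* is a vector of square $-2$, and $\Lambda$ is the even unimodular lattice of signature $(4,20)$. Let $p$ be a prime and let $R=A_{p-1}^{\oplus k}$, of rank $r=k(p-1)$. An even overlattice $N\supset R$ defines a code $C=N/R\subset R^*/R=\mathbb F_p^k$.

**Theorem 2.** *Let $n\ge3$, or let $n=2$ and $p\ge5$. Assume that:*

* *$r\ge12$, and every root of $N$ lies in $R$;*
* *no coordinate vanishes identically on $C$;*
* *a primitive embedding $N\oplus\langle2n-2\rangle\subset\Lambda$ is given, with orthogonal complement $K$.*

*Then there are a projective manifold $X$ of $K3^{[n]}$-type, a birational contraction $X\to Y$, and a quasi-étale Galois cover $Z\to Y$ with group $\operatorname{Hom}(C,\mathbb C^*)$, such that $Z$ is a projective $\mathbb Q$-factorial terminal irreducible symplectic variety and*
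$$\pi_1(Z_{\rm reg})=1,\qquad H^2(Z,\mathbb Q)=H^2(Y,\mathbb Q)=K\otimes\mathbb Q .$$
*In particular $b_2(Z)=23-r$.*

**Method.** Piroddi [Pi] encodes a symplectic quotient by lattice gluing data, computes its second cohomology by push–pull through intermediate quotients, and recovers group actions from the lattice data. Our construction is loosely analogous, but goes in the opposite direction. We prescribe the gluing of the exceptional classes on the resolution of a quotient, construct the variety being divided, and compute its $H^2$ through the intermediate cyclic quotients.

Reconstructing a cover from divisible sets of exceptional classes goes back to Nikulin [Ni1]. Floccari and Fu [FF] use it to recover generalized Kummer sixfolds from manifolds of $K3^{[3]}$-type.

In our case the cover is not known in advance, so two further steps are needed. Proposition 4.1 shows that the complement of the exceptional divisors has abelian fundamental group. Proposition 6.1 shows that the cover acquires no new classes in $H^2$.

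## 2. Results used

We write $(\ ,\ )$ for lattice pairings and $q(x)=(x,x)$.

**(T1) Cohomology.** Let $X$ be of $K3^{[n]}$-type, $n\ge2$, with Beauville–Bogomolov form $q$. Then $\int x^{2n}=(2n-1)!!\,q(x)^n$, and hence
$$\int_X x\,y\,z^{2n-2}=(2n-3)!!\;q(z)^{n-2}\big[q(z)(x,y)+(2n-2)(x,z)(y,z)\big].\tag{2.1}$$
The map $\operatorname{Sym}^2H^2\to H^4$ is injective, and $x^{n+1}=0$ whenever $q(x)=0$ (Verbitsky, see [Bo]). For $n=2$ we have $c_2(X)=\frac65q^\vee$, where $q^\vee\in\operatorname{Sym}^2H^2$ is the dual form, and $\int c_2(X)x^2=30\,q(x)$ [OG].

**(T2) Moduli spaces** [Br], [BM1], [BM2, Theorems 2.15, 3.6, 12.1]. Let $S$ be a projective K3 surface with Mukai lattice $\Lambda$ and algebraic part $\Lambda_{\rm alg}$. Stability conditions are taken in Bridgeland's component, and $v\in\Lambda_{\rm alg}$ is primitive.

1. Suppose the real and imaginary parts of $\Omega\in\Lambda_{\rm alg}\otimes\mathbb C$ span a positive definite plane orthogonal to no root of $\Lambda_{\rm alg}$. Then $(\Omega,\cdot)$ or $(-\bar\Omega,\cdot)$ is the central charge of a stability condition, which deforms with $\Omega$.
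2. Classes of stable objects have square $\ge-2$. If $q(v)\ge-2$, semistable objects of class $v$ exist for every stability condition.
3. Suppose $q(v)=2n-2\ge2$ and all semistable objects of class $v$ are stable. Then their moduli space $X$ is a projective manifold of $K3^{[n]}$-type, and the Mukai homomorphism is a Hodge isometry $v^\perp\cong H^2(X,\mathbb Z)$. With a suitable sign, it makes $\operatorname{Im}\big(-\Omega/(\Omega,v)\big)$ ample, where $(\Omega,\cdot)$ is the central charge.
4. The ample cone of $X$ is a chamber of the positive cone for the walls $a^\perp$, where $0\ne a\in\Lambda_{\rm alg}$, $q(a)\ge-2$ and $0\le(a,v)\le q(v)/2$.

**(T3) Lefschetz theorem** [GM, II.1.2]. Let $V$ be a smooth connected variety with a quasi-finite map to projective space. Let $V'$ be the preimage of a general linear subspace, with $\dim V'=e\ge1$. Then $\pi_i(V')\to\pi_i(V)$ is bijective for $i<e$ and surjective for $i=e$.

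**(T4) Nori's theorem** [No, Proposition 3.27]. Let $T$ be a simply connected smooth projective surface. Let $B\subset T$ be a simple normal crossing curve whose irreducible components all have positive self-intersection. Then $\pi_1(T\setminus B)$ is abelian.

**(T5) Symplectic varieties.** These are the varieties with canonical singularities and a symplectic form on the regular locus. Their reflexive $2$-forms extend to resolutions [Na1], and their quasi-étale covers are again symplectic. Outside codimension $3$ they are locally products of a Du Val singularity and a smooth germ [Re].

A symplectic variety that is smooth in codimension $2$ is terminal, and its singular locus has codimension $\ge4$ [Na2]. By the decomposition theorem [HP], a projective symplectic variety with simply connected regular locus is a product of irreducible symplectic varieties.

**(T6) Resolutions** [KM, Theorem 12.1.3]. Let $f\colon X\to Y$ be a resolution of a projective variety with rational singularities. Then $f^*$ identifies $H^2(Y,\mathbb Q)$ with the classes that vanish on all contracted curves.

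**(T7) Deformations** [BL, §§4–5]. Let $Z$ be a projective symplectic variety with $h^1(\mathcal O_Z)=0$ and a unique reflexive $2$-form up to scale. Then $H^2(Z,\mathbb R)$ carries a nondegenerate form $q_Z$ that is positive on ample classes and satisfies the Fujiki relation. The base of the universal locally trivial deformation is smooth, and its period map to the quadric $\{q_Z=0\}$ is a local isomorphism. This deformation has a simultaneous resolution that is an isomorphism over the regular loci.

## 3. The manifold and its divisors

We keep the hypotheses of Theorem 2 until it is proved in §7.1.

Write $M=N\oplus\mathbb Zv\subset\Lambda$ with $q(v)=2n-2$. Then $K=M^\perp$ has signature $(3,20-r)$. Put $d=|\det K|$.

Let $s_1,\dots,s_r$ be simple roots of $R$. They form $k$ *chains* of length $p-1$. Define $\rho\in N_{\mathbb Q}$ by $(\rho,s_i)=1$ for all $i$. It is a combination of the $s_i$ with negative coefficients.

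Choose first $\tau\in(0,1)$ and then a primitive vector $h\in K$ such that
$$(1-\tau)\,|q(\rho)|<\tau,\qquad (1-\tau)\,q(h)>\tau d^2\,\frac{n+3}{2}.\tag{3.1}$$

Give $\Lambda$ a Hodge structure of K3 type with transcendental lattice $(M\oplus\mathbb Zh)^\perp$. Then $\Lambda_{\rm alg}$ is the saturation of $M\oplus\mathbb Zh$. It is indefinite of rank $r+2$, and its discriminant group has at most $22-r$ generators. Since $r\ge12$, it splits off a hyperbolic plane [Ni2, Corollary 1.13.5]. By surjectivity of the period map, $\Lambda$ is the Mukai lattice of a projective K3 surface $S$.

### 3.1 The stability condition

For small $\varepsilon>0$ and $t\ge0$ put
$$\Omega_t=(h+t\rho)+\sqrt{-1}\,(v+\varepsilon\rho).$$

Let $0\neq\delta\in\Lambda_{\rm alg}$ satisfy $(h,\delta)=0$ and $q(\delta)\ge-2$. As $M$ is primitive, $\delta=av+\beta$ with $a\in\mathbb Z$ and $\beta\in N$.

If $a\ne0$, then $|q(\beta)|\le a^2(q(v)+2)$. We can therefore fix $\varepsilon$, independently of $\delta$, so that $(v+\varepsilon\rho,\delta)$ has the sign of $a$. If $a=0$, then $\delta$ is a root of $R$, and $(v+\varepsilon\rho,\delta)$ is positive or negative according as $\delta$ is a positive or negative root.

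Thus (T2.1) applies. After replacing $h$ by $-h$ if necessary, we get stability conditions $\sigma_t$ with central charges $(\Omega_t,\cdot)$ for small $t\ge0$.

Let $\mathcal A$ be the category of $\sigma_0$-semistable objects of phase $1/2$. It is abelian of finite length. By the above, the class of a simple object either has $a\ge1$ or is a positive root.

By (T2.2) there is $S_i\in\mathcal A$ of class $s_i$. The classes of its Jordan–Hölder factors are positive roots with sum $s_i$, so $S_i$ is simple.

There is no other simple object with $a=0$. Indeed, such an object $S'$, of class $\delta$, would satisfy $(\delta,s_i)=\dim\operatorname{Ext}^1(S',S_i)\ge0$ for all $i$. This would give $q(\delta)\ge0$. Consequently:

> $(*)$ An object $F\in\mathcal A$ of class $v$ has exactly one Jordan–Hölder factor $F_0$, counted with multiplicity, that is not among the $S_i$.

**Lemma 3.1.** *For small $t>0$, the $\sigma_t$-semistable objects of class $v$ and phase $1/2$ are the $F\in\mathcal A$ of class $v$ with $\operatorname{Hom}(F,S_i)=0$ for all $i$. They are all stable.*

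*Proof.* By local finiteness of walls [Br, §9], for small $t$ these semistable objects lie in $\mathcal A$, and the stability of an object of $\mathcal A$ of class $v$ can be tested on its quotients in $\mathcal A$.

The object $S_i$ is $\sigma_t$-stable of phase less than $1/2$, so the vanishing is necessary.

Conversely, assume the vanishing. Every proper nonzero quotient of $F$ then has $F_0$ as a factor. Its class is therefore $v-\beta$, where $\beta$ is a nonempty sum of simple roots. Since $(h+t\rho,v-\beta)<0$, its phase exceeds $1/2$. ∎

Let $X$ be the moduli space of these objects. By (T2.3) it is projective of $K3^{[n]}$-type. We identify $H^2(X,\mathbb Z)$ with $v^\perp$ so that $h+t\rho$ is ample for small $t>0$. Then $\operatorname{NS}(X)_{\mathbb Q}=\mathbb Qh\oplus N_{\mathbb Q}$.

### 3.2 Local structure of the divisors

The next argument is a simultaneous version of the Brill–Noether calculation for sheaves on K3 surfaces; compare [Mk].

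**Proposition 3.2.** *The locus $E_i=\{F:\operatorname{Hom}(S_i,F)\ne0\}$ is a normal prime divisor of class $s_i$.*

*Let $F\in X$ and $m_i=\dim\operatorname{Hom}(S_i,F)$. Near $F$ there is a holomorphic submersion*
$$(\Phi_i)_i\colon (X,F)\longrightarrow\Big(\prod_i\operatorname{Mat}_{m_i\times m_i}(\mathbb C),\,0\Big)$$
*such that $E_i=\{\det\Phi_i=0\}$. In particular, $\bigcup E_i$ has simple normal crossings outside a subset of codimension at least $4$ in $X$.*

*Proof.* By Serre duality and Lemma 3.1, $\operatorname{Ext}^j(S_i,F)=0$ for $j\ne0,1$. Moreover $\chi(S_i,F)=-(s_i,v)=0$. For a local universal family $\mathcal F$, the relative complex $R\mathcal Hom(S_i,\mathcal F)$ is therefore represented near $F$ by a matrix
$$\Phi_i\colon\mathcal O^{m_i}\to\mathcal O^{m_i},\qquad\Phi_i(F)=0 .$$
Up to sign, its derivative at $F$ is the Yoneda product.

Put $P=\bigoplus_i\operatorname{Hom}(S_i,F)\otimes S_i$. The $S_i$ are distinct simple objects, so the evaluation map $P\to F$ is injective in $\mathcal A$. Let $Q$ be its cokernel. The derivative of $(\Phi_i)_i$ is the first arrow of the exact sequence
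$$\operatorname{Ext}^1(F,F)\to\operatorname{Ext}^1(P,F)\to\operatorname{Ext}^2(Q,F)\to\operatorname{Ext}^2(F,F).$$

The last arrow is dual to the nonzero map $\operatorname{Hom}(F,F)\to\operatorname{Hom}(F,Q)$. We have $\operatorname{Hom}(F,S_i)=0$, and $\dim\operatorname{Hom}(F,F_0)\le1$ by $(*)$. A Jordan–Hölder filtration of $Q$ then gives $\dim\operatorname{Hom}(F,Q)\le1$. Hence the last arrow is injective and the first is surjective. So $(\Phi_i)_i$ is a submersion.

The determinant hypersurface is normal, and its singular locus has codimension at least $4$ in the space of matrices. This gives normality and the assertion on normal crossings.

The equations $\det\Phi_i$ define a divisor of class $-c_1(R\mathcal Hom(S_i,\mathcal F))$. Globally this is computed with a quasi-universal family, dividing by its similitude. By the definition of the Mukai homomorphism it equals $\pm s_i$. In particular $E_i\ne\emptyset$, and pairing with the ample class $h+t\rho$ shows that the sign is $+$.

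Finally, distinct components of the normal divisor $E_i$ would be disjoint. Their nonzero classes would have product zero, contradicting the injectivity in (T1). ∎

### 3.3 A large region of ample classes

**Proposition 3.3.** *Every class in*
$$\Delta=\{h+y:\ y\in N_{\mathbb R},\ |q(y)|\le\tau q(h),\ (y,s_i)>0\text{ for all }i\}$$
*is ample.*

*Proof.* The set $\Delta$ is convex, lies in the positive cone, and contains the ample class $h+t\rho$ for small $t>0$. It suffices to show that it meets no wall $a^\perp$ from (T2.4).

Write the projection of $a$ to $v^\perp\otimes\mathbb Q$ as $ch+\beta$, with $c\in\mathbb Q$ and $\beta\in N_{\mathbb Q}$. Its square is at least $-2-q(v)/4=-(n+3)/2$.

If $c=0$, then $a\in M$, so $q(v)$ divides $(a,v)$. Thus $(a,v)=0$ and $a$ is a root of $N$, hence of $R$. Therefore $(a,h+y)=(a,y)\neq0$ on $\Delta$.

If $c\ne0$, then $|c|\ge1/d$, because $ch\in K^*$ and $h$ is primitive. For $h+y\in\Delta$, the Cauchy–Schwarz inequality and (3.1) give
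$$(\beta,y)^2\le\Big(c^2q(h)+\frac{n+3}2\Big)\,\tau q(h)<c^2q(h)^2 .$$
So $(a,h+y)=c\,q(h)+(\beta,y)\ne0$. ∎

## 4. The fundamental group

For a set $J\subset\{1,\dots,k\}$ of chains, let $I_J$ be the set of indices $i$ such that $s_i$ lies in one of these chains. Put
$$E_J=\bigcup_{i\in I_J}E_i,\qquad U_J=X\setminus E_J .$$
Let $C_J\subset C$ be the subcode of words supported in $J$. We omit the subscript $J$ when it consists of all chains.

**Proposition 4.1.** *The group $\pi_1(U_J)$ is finite abelian, with character group $C_J$. If $\chi\in C_J$ has nonzero $j$-th coordinate, then the corresponding local system $L_\chi$ has nontrivial monodromy around every $E_i$ in the $j$-th chain.*

*Proof.* Consider $H=h+\lambda\rho$ with $\lambda>0$. If $\lambda^2|q(\rho)|=\tau q(h)$, then (3.1) gives $q(H)=(1-\tau)q(h)<\lambda^2$. Taking a slightly smaller rational $\lambda$, we obtain an ample rational class $H\in\Delta$ with $q(H)<\lambda^2$. Since $(H,s_i)=\lambda$, formula (2.1) gives
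$$\int_XE_i^2H^{2n-2}=2\,(2n-3)!!\;q(H)^{n-2}\big[(n-1)\lambda^2-q(H)\big]>0 .$$

Let $T$ be the intersection of $2n-2$ general members of a very ample multiple of $H$. It is a simply connected smooth surface. By Proposition 3.2 and Bertini's theorem, the curves $E_i\cap T$ are smooth and irreducible, and their union has normal crossings. We have just shown that their self-intersections are positive.

By (T4), $\pi_1(U_J\cap T)$ is abelian. By (T3), so is $\pi_1(U_J)$.

As $X$ is simply connected, $H_1(U_J,\mathbb Z)$ is the cokernel of the map $H_2(X,\mathbb Z)\to\mathbb Z^{I_J}$ given by intersection with the $E_i$. The basis of $\mathbb Z^{I_J}$ corresponds to the meridians. The cokernel is finite because the $s_i$ are independent.

Its characters are the tuples $(c_i)\in(\mathbb Q/\mathbb Z)^{I_J}$ with $\sum c_is_i\in H^2(X,\mathbb Z)$. Since $N$ is primitive in $H^2(X,\mathbb Z)$, these are the elements of $C_J$. The monodromy around $E_i$ is $\exp(2\pi\sqrt{-1}\,c_i)$.

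On a chain where $\chi$ has coordinate $u\ne0$, the coefficients are $u/p,\,2u/p,\dots,(p-1)u/p$. None of them is an integer. ∎

## 5. Contractions and covers

Let $\rho_J$ be the component of $\rho$ in the span of the chains in $J$. Fix a small rational $t>0$ and put
$$h_J=h+t(\rho-\rho_J).$$
This class lies in $\overline\Delta$ and has positive square, so it is nef and big. By the base-point-free theorem it defines a birational contraction $\varphi_J\colon X\to Y_J$ onto a normal projective variety. This variety is symplectic.

Let $V_J\subset H^2(X,\mathbb Q)$ be the orthogonal complement of the $s_i$ with $i\in I_J$.

**Lemma 5.1.** *The exceptional locus of $\varphi_J$ is $E_J$, and $H^2(Y_J,\mathbb Q)=V_J$.*

*The divisors of each chain $j\in J$ have a common image $\Sigma_j$ of codimension $2$, and these images are distinct. At a general point of $\Sigma_j$ the transversal singularity is $A_{p-1}$. Moreover*
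$$\int_{\Sigma_j}h_J^{2n-2}=\kappa,\qquad\text{where }\kappa=(2n-3)!!\,q(h_J)^{n-1}.$$

*Proof.* Let $\Gamma$ be a contracted curve. Since $h_J+t\rho_J$ is ample, $\rho_J\cdot\Gamma>0$. Hence $E_i\cdot\Gamma<0$ for some $i\in I_J$, and $\Gamma\subset E_J$.

For small $y$ in the span of the other chains, both classes $h_J\pm y$ are nef. Hence $y\cdot\Gamma=0$, and then $h\cdot\Gamma=0$. Transcendental classes also vanish on $\Gamma$. By (T6), $V_J\subset H^2(Y_J,\mathbb Q)$.

For $i\in I_J$ and any class $x$, formula (2.1) gives
$$\int_XE_i\,x\,h_J^{2n-2}=\kappa\,(s_i,x).\tag{5.1}$$
Taking $x=h_J$ shows that $E_i$ is contracted. Taking $x=s_i$ shows that its image has codimension exactly $2$. If $x$ comes from $Y_J$, the left side vanishes, so $x\in V_J$.

Let $\Sigma$ be one of these images. Over a general point of $\Sigma$, the crepant map $\varphi_J$ is transversally the minimal resolution of a Du Val singularity. The divisors dominating $\Sigma$ correspond to the monodromy orbits on the vertices of its connected Dynkin diagram. By (5.1) with $x=s_{i'}$, these divisors form exactly one chain.

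Since each $E_i$ is normal, no orbit contains two adjacent vertices. Taking $x=s_i$ in (5.1) then shows that every orbit has size $\kappa/\int_\Sigma h_J^{2n-2}$. A group acting on a finite tree without reversing an edge fixes a vertex. So all orbits have size one, and the remaining assertions follow. ∎

Let $D\subset C$ be a subcode with support exactly $J$. Proposition 4.1 gives a connected étale cover $U_D\to U_J$ with group $G_D=\operatorname{Hom}(D,\mathbb C^*)$. Let $Z_D$ be the normalization of $Y_J$ in the function field of $U_D$. Then $Z_D\to Y_J$ is finite and quasi-étale, so $Z_D$ is projective and symplectic.

Fix $m$ such that $mh_J$ is very ample on $Y_J$. A *general section* of $Z_D$ will mean the preimage of a general linear section of $Y_J$ in this embedding. We also write $h_J$ for its pull-back to $Z_D$.

**Lemma 5.2.**

1. *The variety $Z_D$ is terminal, its singular locus has codimension $\ge4$, and $\pi_1((Z_D)_{\rm reg})=\pi_1(U_D)$. This group is trivial if $D=C_J$.*
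2. *The mixed Hodge structure on*
$$H^2((Z_D)_{\rm reg},\mathbb C)=H^2(U_D,\mathbb C)=\bigoplus_{\chi\in D}H^2(U_J,L_\chi)$$
*is pure of weight $2$.*
3. *For a general surface section $T'\subset(Z_D)_{\rm reg}$, the form $(\alpha,\alpha')\mapsto\int_{T'}\alpha\alpha'$ pairs the summands for $\chi$ and $-\chi$ perfectly.*

*Proof.* At a general point of $\Sigma_j$, the variety $Y_J$ is locally $(\mathbb C^2/\mu_p)\times\mathbb C^{2n-2}$. The local fundamental group $\mathbb Z/p$ maps nontrivially to $G_D$ by Proposition 4.1, hence injectively. Thus $Z_D$ is smooth over this point. It is therefore smooth in codimension $2$, and (T5) applies.

The complement of $U_D$ in $(Z_D)_{\rm reg}$ has codimension at least $2$. Removing it changes neither $\pi_1$ nor $H^2$. This proves (1) and the equalities in (2).

A general threefold section $W$ misses the singular locus. It is smooth, projective and $G_D$-stable. By (T3), restriction $H^2((Z_D)_{\rm reg})\to H^2(W)$ is an isomorphism, which proves purity.

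Hard Lefschetz on $W$ shows that the form in (3) is nondegenerate. It is $G_D$-invariant, so (3) follows. ∎

## 6. The cover has no new classes

**Proposition 6.1.** *If $0\ne\chi\in C$ has support $J$, then $H^2(U_J,L_\chi)=0$.*

*Proof.* Let $D=\langle\chi\rangle$, so that $Z_D\to Y_J$ has degree $p$.

**Step 1. The classes have compact support.**

By Proposition 3.2, a point of $E_J$ has a basis of neighbourhoods whose intersections with $U_J$ are homotopy equivalent to
$$\prod_{i\in I_J}\mathrm{GL}_{m_i}(\mathbb C),$$
where some $m_i$ is at least $1$. As a space, such a factor is $\mathrm{SL}_{m_i}(\mathbb C)\times\mathbb C^*$, and a meridian of $E_i$ generates its fundamental group.

By Proposition 4.1, $L_{\pm\chi}$ is nontrivial on this $\mathbb C^*$. By the Künneth formula, all its cohomology on the product vanishes. For the inclusion $\iota\colon U_J\to X$ this means $\iota_!L_{\pm\chi}=R\iota_*L_{\pm\chi}$. Hence
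$$H^2_c(U_J,L_{\pm\chi})=H^2(U_J,L_{\pm\chi}).$$

Take $\alpha\in H^2(U_J,L_\chi)$ and $\alpha'\in H^2(U_J,L_{-\chi})$. View them in $H^2_c(U_D,\mathbb C)$ and, by extension by zero, in $H^2(Z_D,\mathbb C)$.

Their product is $G_D$-invariant, so it comes from a class in $H^4_c(U_J,\mathbb C)$. Let $\xi\in H^4(X,\mathbb C)$ be the image of that class. For $i\in I_J$ the class $s_i$ restricts to zero on $U_J$, so
$$\xi\cdot s_i=0\qquad(i\in I_J).\tag{6.1}$$

We also have $\int_{T'}\alpha\alpha'=p\,m^{2n-2}\int_X\xi\,h_J^{2n-2}$. By Lemma 5.2(3), it suffices to prove that for all $\alpha,\alpha'$
$$\int_X\xi\,h_J^{2n-2}=0.\tag{6.2}$$

**Step 2. The case $n\ge3$.**

Choose $i\in I_J$ and $z\in\mathbb R$ with $2z^2=q(h_J)$. Then $q(h_J+zs_i)=0$. Since $2n-2\ge n+1$, (T1) gives $(h_J+zs_i)^{2n-2}=0$. Multiplying by $\xi$ and using (6.1) yields (6.2).

From now on $n=2$ and $p\ge5$. Put $w=|J|$.

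**Step 3. The Fujiki relation on $Z_D$.**

By Lemma 5.2(1) and (T5), $Z_{C_J}$ is either irreducible symplectic or a product of two symplectic surfaces.

Suppose it is a product. Its reflexive $2$-forms are then spanned by forms $\omega_1,\omega_2$ from the factors, and $\mathbb C\omega_1,\mathbb C\omega_2$ are the only lines of forms with square zero. The group $G_{C_J}$ has odd order, so it preserves both lines. It fixes a symplectic form, so it fixes both $\omega_i$. These forms descend to $Y_J$ and extend to $X$, contradicting $h^{2,0}(X)=1$.

So $Z_{C_J}$ is irreducible symplectic, and (T7) applies to its quotient $Z_D$. Normalize the resulting form $q'$ by
$$\int_{Z_D}x^4=3p\,q'(x)^2,\qquad q'(h_J)>0 .$$
Then $q'$ is $G_D$-invariant and restricts to $q$ on $V_J$. In particular, $\alpha$ and $\alpha'$ are orthogonal to $V_J$.

Put $\ell=q'(\alpha,\alpha')$. The polarized Fujiki relation gives
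$$\int_X\xi\,x\,y=\ell\,(x,y)\qquad(x,y\in V_J).\tag{6.3}$$
Together with (6.1) and $c_2(X)=\frac65q^\vee$, this yields
$$\int_X\xi\,c_2(X)=\tfrac65\,\ell\dim V_J=\tfrac65\,\ell\,\big(23-w(p-1)\big).\tag{6.4}$$

**Step 4. A second computation of (6.4).**

Let $f\colon\widetilde Z\to Z_D$ be the resolution from (T7), and put
$$\gamma(x,y)=\int_{\widetilde Z}c_2(\widetilde Z)\,f^*x\,f^*y\qquad\big(x,y\in H^2(Z_D,\mathbb C)\big).$$
This form is constant in the locally trivial deformation of $Z_D$. On each fibre, the class $\omega$ of the symplectic form satisfies $\gamma(\omega,\omega)=0$ for reasons of type. By (T7), $\gamma$ vanishes on an open subset of the irreducible quadric $\{q'=0\}$. Hence $\gamma=c\,q'$ for a constant $c$.

To find $c$, take a general surface section of $Y_J$. By Lemma 5.1 it has $\nu=w\,m^2q(h_J)$ singular points, all of type $A_{p-1}$. Let $T\subset X$ and $T'\subset Z_D$ be its smooth preimages.

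Over each singular point, $T$ has a chain of curves of Euler number $p$, and $T'$ has one point. Therefore
$$e(T')=p\,\big(e(T)-p\nu\big)+\nu .$$
Adjunction gives
$$e(T)=30m^2q(h_J)+3m^4\!\int_Xh_J^4,\qquad e(T')=c\,m^2q(h_J)+3p\,m^4\!\int_Xh_J^4 .$$
It follows that $c=30p-w(p^2-1)$.

The product $\alpha\alpha'$ has compact support in $U_D$, which is étale over $U_J\subset X$. Thus
$$p\int_X\xi\,c_2(X)=\gamma(\alpha,\alpha')=\big(30p-w(p^2-1)\big)\,\ell .$$
Comparing with (6.4), we obtain
$$\big[\,w(p-1)(5-p)-12p\,\big]\,\ell=0 .$$
For $p\ge5$ the bracket is negative, so $\ell=0$. Now (6.3) with $x=y=h_J$ gives (6.2). ∎

The bracket vanishes for $(p,w)=(2,8)$ and $(3,9)$. This is why Theorem 2 excludes small primes when $n=2$.

## 7. Proofs of the theorems

### 7.1 Proof of Theorem 2

Let $Y$ be the contraction of all chains and let $Z=Z_C$. By Lemma 5.2, $Z$ is a projective terminal symplectic variety with $\pi_1(Z_{\rm reg})=1$.

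We use the following fact [De, Corollaire 3.2.17]. If $H^2$ of a smooth variety is pure of weight $2$, then each of its classes extends to any smooth variety containing it as a dense open subset.

Let $0\ne\chi\in C$ have support $J$, and let $U'\subset U_{\langle\chi\rangle}$ be the preimage of $U$. It is a finite quotient of $U_C$, so $H^2(U')$ is pure by Lemma 5.2(2). Hence $H^2(U_{\langle\chi\rangle})\to H^2(U')$ is surjective. Taking eigenspaces and applying Proposition 6.1 gives $H^2(U,L_\chi)=0$.

Likewise $H^2(X,\mathbb Q)\to H^2(U,\mathbb Q)$ is surjective, and its kernel is spanned by the $s_i$. By Lemmas 5.1 and 5.2(2), the composition
$$K_{\mathbb Q}=H^2(Y,\mathbb Q)\longrightarrow H^2(Z,\mathbb Q)\longrightarrow H^2(Z_{\rm reg},\mathbb Q)\tag{7.1}$$
is therefore an isomorphism of Hodge structures.

Let $\widetilde Z\to Z$ be a projective resolution that is an isomorphism over $Z_{\rm reg}$. A class in the kernel of the second arrow pulls back to a combination of exceptional divisors that is numerically trivial over $Z$. By the negativity lemma and (T6), the class is zero. So both arrows in (7.1) are isomorphisms.

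The manifold $\widetilde Z$ is simply connected, because $Z_{\rm reg}$ is. Hence $\operatorname{Pic}(\widetilde Z)_{\mathbb Q}$ injects into $H^2(\widetilde Z,\mathbb Q)$. Dividing by the exceptional divisors, we see that $\operatorname{Cl}(Z)_{\mathbb Q}$ injects into the Hodge classes of $H^2(Z_{\rm reg},\mathbb Q)=K_{\mathbb Q}$. These form the line $\mathbb Qh$, and $h$ is ample on $Z$.

Thus $Z$ is $\mathbb Q$-factorial of Picard number one. In particular it is not a nontrivial product, so it is irreducible symplectic by (T5). ∎

### 7.2 Proof of Theorem 1: existence

Take $p=k=5$, so that $R=A_4^{\oplus5}$ and $r=20$. Let $N\subset R^*$ be the preimage of the code
$$C=\{(a+bx)_{x\in\mathbb F_5}:\ a,b\in\mathbb F_5\}\subset\mathbb F_5^5 .$$
No coordinate vanishes identically on $C$.

A vector $y\in A_4^*$ in the class $u\in\{0,\dots,4\}$ satisfies
$$-q(y)\in\frac{u(5-u)}5+2\mathbb Z_{\ge0}.$$
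We sum $u(5-u)/5$ over the coordinates of a nonzero word.

* A word with $b\ne0$ is a permutation of $(0,1,2,3,4)$, and the sum is $4$.
* A nonzero constant word gives the sum $4$ or $6$.

So $N$ is an even lattice, and all its roots lie in $R$.

The discriminant group of $N$ has order $5^5/25^2=5$. For every $n\ge2$, the lattice $M=N\oplus\langle2n-2\rangle$ therefore has signature $(1,20)$ and a discriminant group with at most two generators. Since $24-21>2$, it embeds primitively in $\Lambda$ [Ni2, Corollary 1.12.3].

Theorem 2 now gives the required variety, with $b_2(Z)=23-20=3$.

### 7.3 Proof of Theorem 1: the number of types

In this example $K$ is positive definite of rank $3$ and determinant $10(n-1)$. Its discriminant group has at most two generators, so the entries of its Gram matrix have no common factor.

There are only finitely many positive definite ternary lattices with this property and bounded class number [Pf]. Hence the class number of $K$ tends to infinity with $n$.

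Every lattice in the genus of $K$ has the same discriminant form. It is therefore the complement of $M$ for some primitive embedding in $\Lambda$ [Ni2, Corollary 1.6.2], and it gives a variety $Z$. It remains to bound the number of isometry classes of $K$ that give the same homeomorphism type.

First, $H^2(Y,\mathbb Z)=K$. Indeed, the fibres of $\varphi\colon X\to Y$ are simply connected [Ta]. So $R^1\varphi_*\mathbb Z=0$ and $R^2\varphi_*\mathbb Z$ has torsion-free stalks. By the Leray spectral sequence, $H^2(Y,\mathbb Z)$ is a primitive sublattice of $H^2(X,\mathbb Z)$, and it spans $K_{\mathbb Q}$.

Let $B=H^2(Z,\mathbb Z)/\text{torsion}$. The covering group has order $25$ and acts trivially on $B$. Push–pull along $Z\to Y$ gives
$$25B\subset K\subset B .$$

On $B$ we have $\int_Zx^{2n}=25\,(2n-1)!!\,q(x)^n$, with $q$ positive definite. So the homeomorphism type of $Z$ determines $(B,q)$ up to isometry. The number of possibilities for $K$ is then at most the number of subgroups of $(\mathbb Z/25)^3$, which does not depend on $n$. ∎

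## References

[BGMM] V. Bertini, A. Grossi, M. Mauri, E. Mazzon, *Terminalizations of quotients of compact hyperkähler manifolds by induced symplectic automorphisms*, Épijournal Géom. Algébrique 9 (2025), Art. 14.

[BL] B. Bakker, C. Lehn, *The global moduli theory of symplectic varieties*, J. reine angew. Math. 790 (2022).

[BM1] A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014).

[BM2] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing*, Invent. Math. 198 (2014).

[Bo] F. Bogomolov, *On the cohomology ring of a simple hyperkähler manifold (on the results of Verbitsky)*, Geom. Funct. Anal. 6 (1996).

[Br] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[DKPW] M. Donten-Bury, G. Kapustka, B. Piroddi, T. Wawak, *A symplectic fourfold*, arXiv:2604.06851.

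[FF] S. Floccari, L. Fu, *The hyper-Kummer construction*, arXiv:2607.07528.

[FM] L. Fu, G. Menet, *On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four*, Math. Z. 299 (2021).

[GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[GPP] A. Garbagnati, M. Penegini, A. Perego, *Singular symplectic surfaces*, arXiv:2407.21173.

[HP] A. Höring, T. Peternell, *Algebraic integrability of foliations with numerically trivial canonical bundle*, Invent. Math. 216 (2019).

[KM] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).

[Me] G. Menet, *Thirty-three deformation classes of compact hyperkähler orbifolds*, arXiv:2211.14524.

[Mk] E. Markman, *Brill–Noether duality for moduli spaces of sheaves on K3 surfaces*, J. Algebraic Geom. 10 (2001).

[Mz] E. Mazzon, *Terminalizations of quotients of Fano varieties of lines on cubic fourfolds*, arXiv:2602.16492.

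[Na1] Y. Namikawa, *Extension of 2-forms and symplectic varieties*, J. reine angew. Math. 539 (2001).

[Na2] Y. Namikawa, *A note on symplectic singularities*, arXiv:math/0101028.

[Ni1] V. Nikulin, *On Kummer surfaces*, Math. USSR Izv. 9 (1975).

[Ni2] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[No] M. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. 16 (1983).

[OG] K. O'Grady, *Irreducible symplectic 4-folds numerically equivalent to $(K3)^{[2]}$*, Commun. Contemp. Math. 10 (2008).

[Pf] H. Pfeuffer, *Einklassige Geschlechter totalpositiver quadratischer Formen in totalreellen algebraischen Zahlkörpern*, J. Number Theory 3 (1971).

[Pi] B. Piroddi, *Symplectic actions of groups of order 4 on $K3^{[2]}$-type manifolds, and standard involutions on Nikulin-type orbifolds*, arXiv preprint, 2024.

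[Re] M. Reid, *Canonical 3-folds*, Journées de Géométrie Algébrique d'Angers, 1980.

[Ta] S. Takayama, *Local simple connectedness of resolutions of log-terminal singularities*, Internat. J. Math. 14 (2003).
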